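# Regression Equilibrium under Direct Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Porat and Tennenholtz showed that competing predictors can learn an equilibrium when users accept any sufficiently accurate prediction. When users choose the *most* accurate prediction, pure equilibria disappear, and they left open whether even mixed ones exist. We prove that mixed equilibria exist for any number of players and a broad family of hypothesis classes, including linear predictors on data with a density. We then determine their sample complexity up to logarithmic factors. If the players' classes have dimensions $d_1,\dots,d_N$, then $\tilde\Theta(\sum_i d_i/\epsilon^2)$ examples are necessary and sufficient to make the *sum* of all players' regrets at most $\epsilon$. This holds in both user models. The earlier analysis needs as many examples to bound each regret separately by $\epsilon$. Solving the empirical game does not achieve our rate: its equilibria can require almost $N$ times more data. Our algorithm instead repairs an empirical equilibrium with geometrically shrinking layers, each fitted to a fresh sample.

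## 1 Introduction

Suppose that several firms publish price estimates, and that each customer rewards the firm whose estimate turns out to be closest. A firm then cares about its market share rather than its error. It knows the customers only through data, and its best predictor depends on those of its rivals.

Ben-Porat and Tennenholtz [2] brought such markets into the PAC framework. In their main model, which we call the *tolerance model*, a user is indifferent among all predictions within a threshold of his label. This gives a potential game, and an equilibrium of the empirical game generalizes. The market described above is their *direct attraction* model. They show that it may have no approximate pure equilibrium, even for two linear predictors. Since its payoffs are discontinuous, they leave the existence of mixed equilibria open.

Their guarantee raises a second issue. It says that no player gains more than $\epsilon$ by deviating, while the average player has a share of only $1/N$. A meaningful guarantee for a crowded market should bound the gains of all players together. We therefore ask:

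- Does direct attraction have an equilibrium?
- How much data is needed to bring the total gain from deviations below $\epsilon$?

We answer the first question affirmatively under a mild regularity condition. For the second, the answer is the amount of data that the players would need for $N$ unrelated learning problems. Up to logarithms, their interaction adds no statistical cost.

The obstacle is collective overfitting. Each of many players can memorize one example from a small market niche. The niche then looks fully served on the sample, although nobody serves it in the population. We show that a small amount of additional probability mass repairs this damage. The repair is also learned, so it also overfits, but on a smaller scale. Logarithmically many repairs suffice.

### 1.1 Related work

Our starting point is [2], which builds on dueling algorithms [9] and best response regression [1]. Applied as a black box, its bound gives total regret $\epsilon$ in the tolerance model from $\tilde O(N^2\sum_i d_i/\epsilon^2)$ examples.

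Frongillo et al. [7] study symmetric games in which the closest player wins, assuming that users have finitely many favorite positions. Regression with continuous labels violates this assumption. Our existence proof uses the limiting and payoff-security ideas of Simon and Zame [16] and Reny [13].

For one common finite class, a symmetric equilibrium is a stable lottery in the sense of Cheng et al. [5] and Charikar et al. [4]. Cai and Zheng [3] study the same game for language model alignment. The convexity that we use in Section 4 is known from this literature, and its combination with no-regret learning follows Even-Dar et al. [6]. Haghtalab et al. [8] learn approximately stable committees from a number of users polynomial in the number of candidates. Our main theorem allows infinite classes that differ between players, where the equilibrium problem is not convex.

Our proof borrows three further ideas. The concentration lemma is an offset Rademacher bound [11]. Poisson numbers of opponents come from Myerson [12]. Geometrically shrinking repairs are used by Jiang et al. [10] to round stable lotteries. The failure of empirical equilibria parallels that of empirical risk minimization in stochastic convex optimization [15].

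### 1.2 Our contribution

First, we prove that regular direct attraction games have mixed equilibria (Theorem 3.2). This answers the question left in [2].

Second, and mainly, we learn a profile of total regret $\epsilon$ from $\tilde O(\sum_i d_i/\epsilon^2)$ examples (Theorem 3.6). This rate is optimal (Proposition 5.2), and empirical equilibria do not attain it (Proposition 5.1).

Third, for a common finite class $H$, symmetric equilibria can be learned from $O(N\log|H|/\epsilon^2)$ examples, which is tight up to a constant (Theorems 4.1 and 5.3). This yields a polynomial-time algorithm for linear predictors with bounded slopes in constant dimension, when labels are smooth (Corollary 4.2).

## 2 Problem definition

**Game theory.** There are $N\ge2$ players with strategy spaces $H_1,\dots,H_N$ and payoffs $\pi_1,\dots,\pi_N$. A mixed profile $\sigma$ consists of independent distributions $\sigma_i$ over $H_i$. Its *total regret* is
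$$R(\sigma)=\sum_{i=1}^N\Big(\sup_{h\in H_i}\pi_i(h,\sigma_{-i})-\pi_i(\sigma)\Big).$$
It is a Nash equilibrium exactly when $R(\sigma)=0$.

**Learning theory.** Users $z$ are drawn from an unknown distribution $\mathcal D$, and strategy $h$ has a real loss $\ell(h,z)$. We write $\mathbb E_z$ for expectation under $\mathcal D$ and $\hat{\mathbb E}_z$ for a sample average. As usual, suprema and selections are assumed measurable.

Users will compare predictors with one another, so we count orderings. The classes have *ranking dimensions* at most $d_1,\dots,d_N\ge1$ if the following holds. Fix any users $z_1,\dots,z_m$, thresholds $t_1,\dots,t_m\in\mathbb R\cup\{\infty\}$, and players $i_1,\dots,i_K$, with repetitions allowed. As each $h_k$ ranges over $H_{i_k}$, the sequence of weak orderings of
$$\big(t_j,\ \ell(h_1,z_j),\dots,\ell(h_K,z_j)\big),\qquad j=1,\dots,m,$$
takes at most $(2mK)^{d_{i_1}+\dots+d_{i_K}}$ values. We put $d=\sum_i d_i$. A finite class has $d_i\le\max\{1,\log_2|H_i|\}$.

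### 2.1 Model

Each user divides one unit equally among the players with the smallest loss, and $\pi_i$ is player $i$'s expected share. Payoffs sum to one, so
$$R(\sigma)=\sum_i\sup_{h\in H_i}\pi_i(h,\sigma_{-i})-1.\tag{1}$$
In a symmetric profile of a game with a common class, $R\le\epsilon$ says that no deviation improves a player's payoff by a factor greater than $1+\epsilon$.

**Direct attraction.** Here $z=(x,y)$ and $\ell(h,z)=|h(x)-y|$. The game is *regular* if every class has the form $H_i=\{h_\theta:\theta\in\Theta_i\}$, with $\Theta_i$ closed in a Euclidean space, and:

1. $h_\theta(x)$ is continuous in $\theta$, and $|h_\theta(x)|\to\infty$ in probability as $\|\theta\|\to\infty$;
2. $H_i$ is closed under adding constants;
3. $\Pr(h(x)=y)=0$ for every $h\in H_i$.

For example, let player $i$ use all affine functions of her own subset of the features, with $p_i$ parameters. If $\mathcal D$ has a density, the game is regular. Moreover, $d_i\le3p_i$. Indeed, the orderings above are determined by the signs of $M\le mK(K+1)$ affine functions of $P=\sum_kp_{i_k}$ variables. These have at most $(2M+1)^P\le(2mK)^{3P}$ sign patterns.

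**Tolerance.** Here $z=(x,y,t)$. Let the loss be $0$ if $|h(x)-y|\le t$ and $2$ otherwise. Add a dummy player whose only strategy has loss $1$. She collects the unsatisfied users and has no regret, so this is the game of [2]. By [2, Lemma 3.1], the satisfaction indicators of $H_i$ have VC dimension at most $10\,\mathrm{Pdim}(H_i)$. The Sauer–Shelah lemma then gives $d_i\le\max\{1,10\,\mathrm{Pdim}(H_i)\}$.

Call a game *discrete* if, for every $\eta>0$, each $H_i$ has a finite subclass such that every $h\in H_i$ has the same loss as some member of it outside a set of probability $\eta$. Finite games are discrete. So are tolerance games of finite pseudo-dimension, since VC classes are totally bounded in $L_1(\mathcal D)$.

A game is *admissible* if it is regular or discrete.

## 3 Meta algorithm and analysis

We first prove a fixed-point lemma, which gives existence. We then define the repair layers and bound the error that each one adds. Proofs are in the appendices.

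### 3.1 Existence of a mixed equilibrium

A *rival system* assigns to each player $i$ and mixed profile $\rho$ a random finite list $X_i(\rho)$ of strategies. The list consists of a background list and, for each $k$, a random number of independent draws from $\rho_k$. The joint law of the background and the numbers of draws does not depend on $\rho$. Let $u_i(h,\rho)$ be the expected share of $h$ against $X_i(\rho)$, and let $u_i(\rho_i,\rho)$ be its mean over $h\sim\rho_i$.

**Lemma 3.1.** *For every rival system in an admissible game,*
$$\inf_\rho\sum_i\sup_{h\in H_i}u_i(h,\rho)\ \le\ \sup_\rho\sum_iu_i(\rho_i,\rho).$$
*In a regular game, a single $\rho$ makes the left-hand sum at most the right-hand side. If the classes and the rival system are symmetric, both statements hold with $\rho$ restricted to symmetric profiles.*

Let $X_i(\rho)$ consist of one draw from each other player. The right-hand side is then $1$, and Equation (1) gives the following.

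**Theorem 3.2.** *Every regular direct attraction game has a mixed Nash equilibrium. If the classes coincide, it has a symmetric one.*

This includes the game on three squares in [2, Example 5.2].

### 3.2 Repair layers

Fix $\epsilon,\delta\in(0,1)$, and set
$$L=2+\ln N,\qquad\gamma=\frac{\epsilon}{20L},\qquad\delta'=\frac{\delta}{2L}.$$
Let $J\ge1$ be the largest integer with $\gamma^J>\gamma/N$, so that $J+1\le L$. Define
$$\beta_j=\gamma^j\ \ (0\le j\le J),\qquad\beta_{J+1}=\gamma/N,\qquad\beta=\beta_1+\dots+\beta_J.$$
Let $m$ be the least positive integer with
$$m\gamma^2\ge12\big(d\ln(16mN)+N\ln(N/\delta')\big).\tag{2}$$

A *layer* is a mixed profile. Layers $\nu^0,\dots,\nu^j$ generate a random *market*, with all draws independent:

- With probability $1-\beta$, player $i$ contributes one entry drawn from $\nu_i^0$.
- For each $1\le l\le j$, she contributes a $\mathrm{Poisson}(\beta_l)$ number of entries drawn from $\nu_i^l$.

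Every entry carries an independent uniform mark in $[0,1]$. One entry *beats* another for user $z$ if it has smaller loss, or equal loss and smaller mark. Marks thus implement equal splitting of ties. The *rivals of $i$* are all entries except her own entry from layer $0$.

Let $v_i(h,z)$ be the probability that $h$, with a fresh mark, beats all rivals of $i$ for user $z$. With the earlier layers fixed, define
$$F_j(\nu^j)=\sum_i\sup_{h\in H_i}\mathbb E_z\,v_i(h,z),\qquad F_j^*=\inf_{\nu}F_j(\nu).$$
Let $\hat F_j$ be the same expression with $\hat{\mathbb E}_z$ taken over a fresh sample $S_j$ of size $m$. Layer $J+1$ appears only in the analysis.

The first lemma says that if a good layer exists, then some layer looks good on the sample.

**Lemma 3.3.** *Fix $0\le j\le J$ and the layers before $j$. With probability at least $1-\delta'$ over $S_j$,*
$$\inf_\nu\hat F_j(\nu)\le(1+2\gamma)(F_j^*+\gamma)+\gamma.$$

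A layer that looks good need not be good. Our key lemma says that it can be *made* good by one more, lighter layer.

**Lemma 3.4.** *Fix $0\le j\le J$ and the layers before $j$ in an admissible game. With probability at least $1-\delta'$ over $S_j$, simultaneously for all choices of $\nu^j$,*
$$F_{j+1}^*\le(1+\gamma)\hat F_j(\nu^j)+\gamma.$$

Finally, the layers can be merged into ordinary mixed strategies.

**Lemma 3.5.** *Let $\sigma_i=(1-\beta)\nu_i^0+\sum_{l=1}^J\beta_l\nu_i^l$. Then $1+R(\sigma)\le e^{3\gamma}F_{J+1}^*$.*

### 3.3 Learning an equilibrium with high probability

> **Algorithm 1: Layered repair**
>
> 1. For $j=0,\dots,J$, draw a fresh sample $S_j$ of size $m$ and choose $\nu^j$ with $\hat F_j(\nu^j)\le\inf_\nu\hat F_j(\nu)+\gamma$.
> 2. Return $\sigma_i=(1-\beta)\nu_i^0+\sum_{l=1}^J\beta_l\nu_i^l$ for each $i$.

**Theorem 3.6.** *In every admissible game with $d<\infty$, Algorithm 1 uses*
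$$O\!\left(\frac{\log^3N}{\epsilon^2}\Big(d\log\frac d\epsilon+N\log\frac1\delta\Big)\right)$$
*examples and, with probability at least $1-\delta$, returns a profile with $R(\sigma)\le\epsilon$. If the classes coincide, the same holds with all layers restricted to be symmetric, and the output is then symmetric.*

This theorem concerns samples, not running time. For finite classes, every repair $j\ge1$ is a convex program, but layer $0$ is an equilibrium computation.

## 4 Linear Strategy Space

We now give an efficient algorithm for players who share one class $H$. Write $\varphi(s)=(1-s)^{N-1}$. Against $N-1$ independent draws from $\mu$, strategy $h$ has expected share
$$g_\mu(h,z)=\int_0^1\varphi\Big(\mu\{h':\ell(h',z)<\ell(h,z)\}+s\,\mu\{h':\ell(h',z)=\ell(h,z)\}\Big)\,ds\tag{3}$$
of user $z$. Put $U(h,\mu)=\mathbb E_z\,g_\mu(h,z)$. Since $\varphi$ is convex, $U(h,\cdot)$ is convex. By symmetry, $g_\mu(\cdot,z)$ has mean $1/N$ under $\mu$.

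> **Algorithm 2: Self-play on a finite class**
>
> 1. Set $\eta=\epsilon/7$ and $T=\lceil2N\ln(|H|/\delta)/\eta^2\rceil$. Let $\mu_1$ be uniform on $H$.
> 2. For $t=1,\dots,T$, draw $z_t$ and set $\mu_{t+1}(h)\propto\mu_t(h)\big(1+\eta\,g_{\mu_t}(h,z_t)\big)$.
> 3. Let every player use $\bar\mu=\frac1T\sum_{t=1}^T\mu_t$.

**Theorem 4.1.** *With probability at least $1-\delta$, the output of Algorithm 2 has total regret at most $\epsilon$.*

Each round requires sorting $H$. For real coefficients, a grid alone is not enough, because an arbitrarily small deviation can break ties in the deviator's favor. Randomizing the intercept removes this advantage.

**Corollary 4.2.** *Let $x\in[-1,1]^n$ and $y\in[-1,1]$. Suppose that, for all $\xi$, the laws of $(x,y)$ and $(x,y+\xi)$ are within total variation distance $\kappa|\xi|$. Let all players use*
$$H=\{x\mapsto\langle a,x\rangle+b:\ a\in[-B,B]^n,\ b\in\mathbb R\},$$
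*where $B,\kappa\ge1$. Under direct attraction, a symmetric profile of total regret at most $\epsilon$ can be learned with probability at least $1-\delta$ from*
$$O\Big(\frac N{\epsilon^2}\Big(n\log\frac{NnB\kappa}{\epsilon}+\log\frac1\delta\Big)\Big)$$
*examples. For constant $n$, the number of arithmetic operations is polynomial in $N,B,\kappa,1/\epsilon$ and $\log(1/\delta)$.*

## 5 Lower bounds

### 5.1 Empirical equilibria overfit

The approach of [2] is to return any equilibrium of the game induced by the sample. It does not attain the rates above.

**Proposition 5.1.** *For every $N\ge20$ there is a direct attraction game with a common class of $N^4+1$ predictors and the following property. If $N\le m\le N^2/20$, then with probability at least $0.4$ the empirical game on $m$ examples has an exact symmetric equilibrium whose true total regret exceeds $1$.*

In this game, Algorithm 2 needs only $O(N\log N)$ examples for constant $\epsilon$ and $\delta$.

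### 5.2 Optimality of the sample size

**Proposition 5.2.** *For any positive integers $d_1,\dots,d_{N-1}$ and $d_N=1$, there are classes with ranking dimensions at most these numbers for which learning a profile of total regret $\epsilon$ requires $\Omega(d/\epsilon^2)$ examples. This holds in both user models, whenever $\epsilon$ and $\delta$ are below absolute constants.*

A symmetric equilibrium is a single distribution, so one might hope to avoid the factor $N$ there. This is impossible.

**Theorem 5.3.** *Let $N\ge2$, $k\ge1$ and $\epsilon\le10^{-6}$. There is a common class of $N2^k$ predictors with the following property under direct attraction. Any learner that, for every $\mathcal D$, returns a symmetric profile of total regret at most $\epsilon$ with probability greater than $7/8$ needs $\Omega(Nk/\epsilon^2)$ examples.*

For $k\ge\log_2N$ and constant $\delta$, this matches Theorem 4.1 up to a constant.

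## 6 Discussion

Direct attraction has no potential function and may have no pure equilibrium. Nevertheless, it has mixed equilibria, and they can be learned at the optimal rate up to logarithms.

Three questions remain. Our guarantee bounds the sum of the regrets; with different classes, we do not know whether each regret can be made proportional to that player's own share at a similar cost. We have an efficient algorithm only for a common class. Finally, our profiles are mixed, even in the tolerance model. We do not know whether a common finite class always admits a *pure* equilibrium up to an absolute constant factor under direct attraction.

## A Proof of Lemma 3.4

We begin with a concentration bound. For a class $\mathcal B$ of $[0,1]$-valued functions and a sample of size $m$, put
$$\Delta^\pm(\mathcal B)=\sup_{b\in\mathcal B}\Big[\pm\big(\mathbb E_zb-\hat{\mathbb E}_zb\big)-\tfrac12\big(\mathbb E_zb^2+\hat{\mathbb E}_zb^2\big)\Big].$$

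**Claim A.1.** *Let $\omega$ be independent of the sample. Suppose that $\mathcal B_\omega$ has at most $\Pi_\omega$ restrictions to any $m$ users. For either fixed sign, with probability at least $1-\delta'$ over the sample,*
$$\mathbb E_\omega\Delta^\pm(\mathcal B_\omega)\le\frac2m\Big(\mathbb E_\omega\ln\Pi_\omega+\ln\frac1{\delta'}\Big).$$

*Proof.* Fix $\omega$. Introduce a ghost sample by Jensen's inequality, and swap paired examples according to independent uniform signs $s_t$. This gives
$$\mathbb E\,e^{m\Delta^\pm/2}\le\mathbb E\,e^{(A+A')/2},$$
where $A$ and $A'$ both have the law of $\sup_b\sum_t\big(s_tb(z_t)-b(z_t)^2/2\big)$. By convexity, the right-hand side is at most $\mathbb E\,e^A$. Bound the supremum in $e^A$ by a sum over restrictions and use $\cosh b\le e^{b^2/2}$. We get $\mathbb E\,e^A\le\Pi_\omega$.

Thus $Z_\omega=m\Delta^\pm(\mathcal B_\omega)/2-\ln\Pi_\omega$ satisfies $\mathbb E\,e^{Z_\omega}\le1$. By Jensen's inequality, $\mathbb E\exp(\mathbb E_\omega Z_\omega)\le1$. Markov's inequality finishes the proof. ∎

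**Proof of Lemma 3.4.** Put $\lambda=\beta_{j+1}$. Then $\gamma\beta_j\le\lambda$ and $\gamma/N\le\lambda\le\gamma$.

Let $X$ be the market generated by layers $0,\dots,j$. Call a new entry of player $i$ *eligible* for $z$ if it beats all rivals of $i$ in $X$. For a profile $\rho$, define
$$a_\rho(X,z)=\sum_i\Pr\big(\text{a marked draw from }\rho_i\text{ is eligible for }z\mid X\big).$$
By the definition of $\hat F_j$,
$$\hat{\mathbb E}_z\mathbb E_X\,a_\rho\le\hat F_j(\nu^j).\tag{4}$$

*Step 1: Reduction to the share of a challenger.* Add $\rho$ as layer $j+1$, and compute $v_i$ in the enlarged market. By the Mecke formula for Poisson processes, $\lambda\sum_iv_i(\rho_i,z)$ is the expected number of new entries that are eligible and beat all other new entries. There is at most one such entry, and there is none unless some new entry is eligible. Given $X$, the number of eligible entries is $\mathrm{Poisson}(\lambda a_\rho)$. Lemma 3.1 therefore gives
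$$F_{j+1}^*\le\frac1\lambda\sup_\rho\mathbb E_z\mathbb E_X\big[1-e^{-\lambda a_\rho}\big].\tag{5}$$

*Step 2: A small function class.* Let $\lambda'=\lambda/(1-e^{-\gamma})$, so that $\gamma\lambda'\le(1+\gamma)\lambda$. Give every player a $\mathrm{Poisson}(\lambda')$ number of marked *test slots*. Let $\omega$ record:

- the entries and marks of all layers before $j$;
- the owners and marks of the entries of layer $j$, but not their strategies;
- the owners and marks of the test slots.

The law of $\omega$ depends on neither $\nu^j$ nor $\rho$, and $\omega$ is independent of $S_j$.

Fill the slots of layer $j$ and the test slots with arbitrary strategies of their owners. Let $c(z)$ be the number of test entries eligible for $z$. Let $\mathcal B_\omega$ consist of the functions $b=1-e^{-\gamma c/2}$, over all fillings.

Suppose that player $i$ owns $K_i$ slots, and let $K=\sum_iK_i$. Among the recorded entries, a player's best rival for $z$ is either the best or the second-best entry. Hence $c(z)$ is determined by $\omega$, $z$, and the orderings of the $K$ slot losses together with each of two fixed thresholds. Listing every user twice gives
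$$\ln\Pi_\omega\le\sum_iK_id_i\ln(4mK),$$
where the right-hand side is $0$ if $K=0$.

We have $\mathbb EK_i\le\beta_j+\lambda'\le3\lambda/\gamma\le3$. The counts are sums of independent Bernoulli and Poisson variables, so size-biasing by $K_i$ raises the mean of $K$ by at most one. By Jensen's inequality,
$$\mathbb E_\omega\ln\Pi_\omega\le\sum_id_i\,\mathbb E[K_i]\ln\big(4m(1+\mathbb EK)\big)\le\frac{3\lambda d}{\gamma}\ln(16mN).$$

*Step 3: Concentration.* By Claim A.1, the bound $\lambda\ge\gamma/N$, and (2), with probability at least $1-\delta'$,
$$\frac2\lambda\,\mathbb E_\omega\Delta^+(\mathcal B_\omega)\le\frac{12d\ln(16mN)+4N\ln(1/\delta')}{m\gamma}\le\gamma.\tag{6}$$

For $b=1-e^{-\gamma c/2}$ we have
$$b-\tfrac12b^2=\tfrac12(1-e^{-\gamma c}),\qquad b+\tfrac12b^2\le-\ln(1-b)=\tfrac12\gamma c.$$
Hence, for every $\omega$ and every filling,
$$\mathbb E_z[1-e^{-\gamma c}]\le\gamma\,\hat{\mathbb E}_zc+2\Delta^+(\mathcal B_\omega).\tag{7}$$

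*Step 4: Averaging.* Fix a sample satisfying (6). Take any $\nu^j$ and $\rho$, possibly depending on that sample. Draw $\omega$, fill layer $j$ from $\nu^j$, and fill the test slots from $\rho$.

Given $X$ and $z$, the count $c(z)$ is $\mathrm{Poisson}(\lambda'a_\rho)$. Its mean is $\lambda'a_\rho$, and the mean of $e^{-\gamma c(z)}$ is $e^{-\lambda a_\rho}$. Averaging (7) and using (4) and (6),
$$\mathbb E_z\mathbb E_X[1-e^{-\lambda a_\rho}]\le\gamma\lambda'\hat F_j(\nu^j)+\gamma\lambda\le\lambda\big((1+\gamma)\hat F_j(\nu^j)+\gamma\big).$$
Together with (5), this proves the lemma. ∎

## B Omitted proofs

**Proof of Lemma 3.1.** Let $C$ denote the right-hand side. Suppose first that the classes are finite. Each $u_i(h,\cdot)$ is continuous. Kakutani's theorem gives a profile $\rho$ in which every $\rho_i$ is supported on maximizers of $u_i(\cdot,\rho)$. Then
$$\sum_i\max_hu_i(h,\rho)=\sum_iu_i(\rho_i,\rho)\le C.$$
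In a discrete game, apply this to the finite subclasses. Passing to the full classes adds at most $N\eta$, and $\eta$ is arbitrary.

Now let the game be regular. Take increasing finite subclasses $H_i^r$ whose parameters have dense union in $\Theta_i$, and let $\rho^r$ be the corresponding fixed points. Add a point $\infty$ to compactify each $\Theta_i$, and give it infinite loss. Along a subsequence, $\rho^r$ converges weakly to some $\rho$, and
$$\max_{h\in H_i^r}u_i(h,\rho^r)\to c_i,\qquad\sum_ic_i\le C.$$

Fix $i$. Let $\Lambda_r$ and $\Lambda$ be the smallest losses in $X_i(\rho^r)$ and $X_i(\rho)$ for a random user, with value $\infty$ for an empty list. Use the same background and counts for all $r$, and couple the draws to converge almost surely by Skorokhod's theorem. Condition 1 of regularity gives $\Lambda_r\to\Lambda$ in probability in $[0,\infty]$.

Given $h\in H_i$, choose $h_r\in H_i^r$ with parameters converging to that of $h$. By the portmanteau theorem,
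$$\Pr\big(\ell(h,z)<\Lambda\big)\le\liminf_r\Pr\big(\ell(h_r,z)<\Lambda_r\big)\le c_i.\tag{8}$$

By condition 2, inequality (8) also holds for $h+b$ and $h-b$. By condition 3, $\ell(h,z)>0$ almost surely. So for all small enough $b>0$, one of these two shifts has loss $\ell(h,z)-b$ and the other has loss $\ell(h,z)+b$. Average their two inequalities and let $b\downarrow0$. Fatou's lemma gives
$$\Pr\big(\ell(h,z)<\Lambda\big)+\tfrac12\Pr\big(\ell(h,z)=\Lambda\big)\le c_i.\tag{9}$$

Finally, move the mass that each $\rho_k$ puts on $\infty$ to an arbitrary member of $H_k$. This can only decrease $\Lambda$, so (9) is preserved. A tied strategy receives at most half a user, so $u_i(h,\rho)\le c_i$ for all $h\in H_i$.

In the symmetric case, apply Kakutani's theorem to a single common distribution. All later steps preserve symmetry. ∎

**Proof of Lemma 3.3.** Choose $\nu$, independently of $S_j$, with $F_j(\nu)\le F_j^*+\gamma$. Fix $i$. Let $\omega$ consist of the entire resulting market and one fresh mark. Let $\mathcal B_\omega$ consist of the functions
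$$z\mapsto\gamma\cdot\mathbf 1[h\text{ beats all rivals of }i\text{ for }z],\qquad h\in H_i.$$
There is one threshold per user, so $\Pi_\omega\le(2m)^{d_i}$.

Apply Claim A.1 with the minus sign and failure probability $\delta'/N$. For all $h\in H_i$,
$$\big(1-\tfrac\gamma2\big)\hat{\mathbb E}_zv_i(h,z)\le\big(1+\tfrac\gamma2\big)\mathbb E_zv_i(h,z)+\frac{2\big(d_i\ln(2m)+\ln(N/\delta')\big)}{m\gamma}.$$
Take suprema, sum over $i$, and use (2). This gives $\hat F_j(\nu)\le(1+2\gamma)F_j(\nu)+\gamma$. ∎

**Proof of Lemma 3.5.** Fix $i$, a marked strategy $h\in H_i$, and a user. Let $r_k^l$ be the probability that a marked draw from $\nu_k^l$ beats $h$. The probability that $h$ wins against $\sigma_{-i}$ is
$$\prod_{k\ne i}\Big(1-(1-\beta)r_k^0-\sum_{l=1}^J\beta_lr_k^l\Big)\le e^\beta\exp\Big(-\sum_{k=1}^N\sum_{l=1}^J\beta_lr_k^l\Big)\prod_{k\ne i}\big(1-(1-\beta)r_k^0\big).$$
Here we used $1-a-b\le(1-a)e^{-b}$, and the factor $e^\beta$ pays for including $k=i$ in the exponent. Averaged over the mark, the right-hand side is $e^\beta v_i(h,z)$. Thus $1+R(\sigma)\le e^\beta F_J(\nu^J)$.

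Layer $J+1$ is empty with probability $e^{-N\beta_{J+1}}=e^{-\gamma}$. Hence $F_{J+1}^*\ge e^{-\gamma}F_J(\nu^J)$. Since $\beta\le2\gamma$, the lemma follows. ∎

**Proof of Theorem 3.6.** Consider a market with only layer $0$, equal to $\rho$. Then $(1-\beta)\sum_iv_i(\rho_i,z)$ is the probability that the market is nonempty. Lemma 3.1 and $\beta\le\gamma/(1-\gamma)$ give
$$F_0^*\le\frac1{1-\beta}\le e^{2\gamma}.$$

Each $S_j$ is independent of the earlier layers. So with probability at least $1-2(J+1)\delta'\ge1-\delta$, the conclusions of Lemmas 3.3 and 3.4 hold at every stage. Put $G_j=\max\{1,F_j^*\}$. Then
$$\hat F_j(\nu^j)\le(1+2\gamma)(G_j+\gamma)+2\gamma\le e^{5\gamma}G_j,$$
and consequently $G_{j+1}\le e^{7\gamma}G_j$. By Lemma 3.5,
$$1+R(\sigma)\le e^{5\gamma+7\gamma(J+1)}\le e^{10\gamma L}=e^{\epsilon/2}\le1+\epsilon.$$

Since $d\ge N$, inequality (2) holds for some $m=O\big(\gamma^{-2}(d\log(d/\epsilon)+N\log(1/\delta))\big)$. The algorithm uses $(J+1)m$ examples. For symmetric layers, use the symmetric form of Lemma 3.1 throughout. ∎

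**Proof of Theorem 4.1.** Write $g_t(h)=g_{\mu_t}(h,z_t)\in[0,1]$. The total unnormalized weight grows by exactly $1+\eta/N$ per round, and $1+\eta g\ge(1+\eta)^g$. Hence, for every $h$,
$$\ln(1+\eta)\sum_tg_t(h)\le\ln|H|+\eta T/N.$$

Given the past, $g_t(h)$ has mean $U(h,\mu_t)$. So $e^{-\eta g_t(h)}$ has conditional mean at most $\exp\big(-(1-e^{-\eta})U(h,\mu_t)\big)$. Apply Markov's inequality to the resulting supermartingale, and take a union bound. With probability at least $1-\delta$, for every $h$,
$$(1-e^{-\eta})\sum_tU(h,\mu_t)\le\eta\sum_tg_t(h)+\ln(|H|/\delta).$$

Both $\eta/\ln(1+\eta)$ and $\eta/(1-e^{-\eta})$ are at most $1+\eta$. By convexity,
$$U(h,\bar\mu)\le\frac1T\sum_tU(h,\mu_t)\le(1+\eta)^2\Big(\frac1N+\frac{2\ln(|H|/\delta)}{\eta T}\Big)\le\frac{(1+\eta)^3}N\le\frac{1+\epsilon}N.\qquad∎$$

**Proof of Corollary 4.2.** Put
$$Q=\lceil3N^2(n+2)/\epsilon\rceil,\qquad s=\frac{\epsilon}{3\kappa NQ}.$$
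Let $G\subset H$ consist of the predictors with coefficients in $s\mathbb Z$ and $|b|\le nB+2$. Run Algorithm 2 on $G$ with accuracy $\epsilon/3$, obtaining $\mu$. Output the law $\tilde\mu$ of $h+\xi$, where $h\sim\mu$ and $\xi$ is independent and uniform on $\{-Qs,\dots,Qs\}\subset s\mathbb Z$. Since $|G|\le(1+2(nB+2)/s)^{n+1}$, the resource bounds follow.

Consider a deviation $h$. Clipping its intercept to $[-nB-1,nB+1]$ does not increase any loss, so assume that it lies in this interval. Round all coefficients toward zero to obtain $h'\in G$. Then $|h-h'|\le(n+1)s$ on $[-1,1]^n$.

The shares of $h$ and $h'$ differ only if some opponent's loss lies in the closed interval between their losses. For a fixed user and a fixed draw from $\mu$, this happens for at most $2(n+2)$ values of $\xi$. Therefore
$$U(h,\tilde\mu)\le U(h',\tilde\mu)+\frac{N(n+2)}Q\le U(h',\tilde\mu)+\frac\epsilon{3N}.$$

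By convexity, $U(h',\tilde\mu)\le\mathbb E_\xi U(h',\mu+\xi)$. Shifting all predictions by $-\xi$ is equivalent to shifting the label by $\xi$. Since $h'-\xi\in G$,
$$U(h',\mu+\xi)\le U(h'-\xi,\mu)+\kappa Qs\le\frac{1+2\epsilon/3}N.$$
Thus $U(h,\tilde\mu)\le(1+\epsilon)/N$. ∎

**Proof of Proposition 5.1.** Let $M=N^4$ and $y=0$. Let $x=0$ with probability $1-3/N$, and otherwise let $x$ be uniform on $\{1,\dots,M\}$. The class consists of the constant $f\equiv1$ and predictors $h_1,\dots,h_M$, where $h_j(0)=h_j(j)=0$ and $h_j=2$ elsewhere.

Let $K$ be the number of examples with $x\ne0$. Markov's inequality gives $K\le6m/N\le0.3N$ with probability at least $1/2$. Also $\Pr(K=0)\le e^{-3}$, and a nonzero instance is repeated with probability less than $0.01$. So with probability at least $0.4$, we have $1\le K\le6m/N$ and the nonzero instances are distinct.

On this event, let $\mu$ be uniform on those $h_j$ for which $j$ was sampled. By symmetry, each has empirical payoff $1/N$ against $\mu$. Every other $h_j$ is weakly worse on every example. The empirical payoff of $f$ is
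$$\frac Km\Big(1-\frac1K\Big)^{N-1}\le\frac{6e^{-3}}N<\frac1N.$$
So $\mu$ is an empirical equilibrium. In the population, $f$ wins all unsampled nonzero instances, and earns at least $\frac3N(1-K/M)>\frac2N$. By (1), the total regret exceeds $1$. ∎

**Proof of Proposition 5.2.** Let labels lie in $\{\pm1\}$. Give each player $i<N$ her own block of $d_i$ instances. Her class consists of all functions that are $\pm1$-valued on her block and equal to $4$ elsewhere. Player $N$ always predicts $0$. In the tolerance model, take $t=1/2$.

In either model, player $i<N$ receives exactly the users whom she labels correctly. The total regret is therefore the expected excess risk of the classifier obtained by joining the players' draws. The joined classifiers shatter $d-1$ points. If $R\le\epsilon$, Markov's inequality shows that one draw has excess risk $O(\epsilon)$ with any desired constant probability. Agnostic learning in VC dimension $d-1$ requires $\Omega(d/\epsilon^2)$ examples [14, Theorem 6.8]. ∎

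**Proof of Theorem 5.3.** Put $\alpha=3\cdot10^5\epsilon\le0.3$. Let $x=(r,j)$ be uniform on $[N]\times[k]$, and call $r$ its *region*. Draw hidden independent uniform signs $\tau_{rj}$, and let $y\in\{\pm1\}$ have conditional mean $\alpha\tau_{rj}$. For each $r$ and $w\in\{\pm1\}^k$, the class contains a predictor equal to $w_j$ at $(r,j)$ and to $4$ outside region $r$.

Suppose that the symmetric profile $\mu$ has $R\le\epsilon$. Then the *gap* $\max_{h'}U(h',\mu)-U(h,\mu)$ has mean at most $\epsilon/N$ over $h\sim\mu$. Let $q_r$ be the mass of the predictors of region $r$. Call $r$ *moderate* if $1/(4N)\le q_r\le8/N$.

*Step 1: Many regions are moderate.* Put $O=N^{-2}\sum_r\varphi(q_r)$. A predictor of region $r$ earns $O-\varphi(q_r)/N^2$ outside its region, and at least $\varphi(q_r)/N$ inside it. Some region has $q_r\le1/N$, so
$$\max_hU(h,\mu)\ge O+\frac{(1-1/N)^N}N\ge O+\frac1{4N}.$$
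If $q_r>8/N$, the predictors of region $r$ earn on average at most $O+1/(N^2q_r)<O+1/(8N)$. Such regions therefore have total mass at most $8\epsilon\le1/4$. Regions with $q_r<1/(4N)$ also have total mass at most $1/4$. Hence at least $N/16$ regions are moderate.

*Step 2: A wrong majority is costly.* Fix $(r,j)$ with $r$ moderate. Let $a\le b$ be the masses of the two signs predicted there, breaking a tie by a fixed rule, and let $q=a+b=q_r$. Call the instance *wrong* if the sign of mass $a$ equals $\tau_{rj}$.

Write $\langle u,v\rangle$ for the average of $\varphi$ over $[u,v]$, with $\langle u,u\rangle=\varphi(u)$. By (3), at a wrong instance the minority sign earns more than the majority sign by
$$\tfrac12\big(\langle0,a\rangle+\langle b,q\rangle-\langle0,b\rangle-\langle a,q\rangle\big)+\tfrac\alpha2\big(\langle0,a\rangle-\langle b,q\rangle+\langle0,b\rangle-\langle a,q\rangle\big).$$
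The first bracket is nonnegative, because $\varphi(s)+\varphi(q-s)$ is at least as large on $[0,a]$ as on $[a,b]$. In the second, $\langle0,b\rangle\ge\langle a,q\rangle$. Using $\varphi(s+b)\le\varphi(s)\varphi(b)$, $a\le4/N$ and $b\ge1/(8N)$,
$$\langle0,a\rangle-\langle b,q\rangle\ge\langle0,a\rangle\big(1-\varphi(b)\big)\ge\frac{1-e^{-4}}4\big(1-e^{-1/16}\big)>\frac1{70}.$$
So the advantage is at least $\alpha/140$.

A predictor's signs can be changed independently of each other. Each wrong instance therefore adds at least $b\cdot\frac1{Nk}\cdot\frac\alpha{140}\ge\frac{\alpha}{1120N^2k}$ to the mean gap. The moderate regions thus contain at most $1120\epsilon Nk/\alpha<Nk/256$ wrong instances.

*Step 3: Small samples give wrong majorities.* Let $c=1/2048$, and suppose that the learner uses $m\le cNk/\alpha^2$ examples. Let $S_{rj}$ be the sum of the labels seen at $(r,j)$. Given the sample, the hidden signs are independent, with means $\tanh(S_{rj}\operatorname{artanh}\alpha)$.

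Call an instance *known* if this mean exceeds $1/2$ in absolute value. That requires $\alpha|S_{rj}|>1/2$. Since $\alpha^2\mathbb ES_{rj}^2\le c+c^2$, each instance is known with probability at most $8c$. So with probability at least $7/8$, at most $Nk/32$ instances are known.

Condition on such a sample and on the learner's output. If fewer than $N/16$ regions are moderate, the learner fails by Step 1. Otherwise, the moderate regions contain at least $Nk/32$ unknown instances, each wrong with conditional probability at least $1/4$. With probability at least $1/7$, at least one eighth of them are wrong, and the learner fails by Step 2.

The overall failure probability is at least $1/8$, so it is at least $1/8$ for some choice of the hidden signs. ∎
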